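\documentclass[12pt]{amsart}
\usepackage{latexsym,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\lpd{\operatorname{lpd}}
\def\lrk{\operatorname{lrk}}
\def\reg{\operatorname{reg}}
\def\ini{\operatorname{in}}
\def\Tor{\operatorname{Tor}}
\def\coker{\operatorname{coker}}
\def\supp{\operatorname{supp}}

\begin{document}
\title[Weakly Koszul syzygies of multigraded ideals]
{Weakly Koszul syzygies of multigraded ideals in an exterior algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be the exterior algebra on $d$ variables over any field, and let $\lpd(E/J)$ be the least $i$ such that the $i^{\rm th}$ syzygy of $E/J$ is weakly Koszul. For a monomial ideal $J$ and $d\ge3$, Yanagawa proved $\lpd(E/J)\le d-2$. We treat ideals that are homogeneous for a quotient of the $\ZZ^d$-grading by a lattice of rank $k$; monomial ideals are the case $k=0$. For every fixed $k\ge1$, the largest value of $\lpd(E/J)$ is $2^{2^{k-1}d}$ up to a factor polynomial in $d$. Ideals generated by monomials and $k$ quadratic binomials already attain this order. Thus one binomial makes the worst case exponential in $d$, and each further binomial squares it.
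\end{abstract}

\maketitle

\section{Introduction}

Let $E=\bigwedge\langle y_1,\dots,y_d\rangle$ be an exterior algebra over a field $K$. A finitely generated graded $E$-module is \emph{weakly Koszul} (or componentwise linear) if each of its graded components generates a submodule with a linear resolution. Every finitely generated graded module $N$ has a weakly Koszul syzygy \cite{EFS,MZ}. The index of the first one is denoted by $\lpd(N)$, and is also known as the linearity defect of $N$. Our starting point is the following result, which refines a bound of Herzog and R\"omer \cite{Ro}.

\begin{thm}[{Yanagawa \cite[Proposition~4.15]{Y1}}]\label{monomial}
If $d\ge3$ and $J\subset E$ is a monomial ideal, then $\lpd(E/J)\le d-2$.
\end{thm}

Okazaki and Yanagawa \cite{OY} showed that for $d\ge4$ equality holds exactly for the face ideal of a $d$-gon. The hypothesis on $J$ cannot simply be dropped, as there is a graded ideal with $d=6$ and $\lpd(E/J)=9$ \cite{Y2}. For arbitrary modules, \cite{Y2} gives $\lpd(N)\le c^{d!}2^{(d-1)!}$, where $c=\max_i\dim_KN_i$.

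In this paper we determine how the bound of Theorem~\ref{monomial} changes as the $\ZZ^d$-grading is given up, one dimension at a time. Take homogeneous generators of a graded ideal $J$, and form the differences of the exponent vectors of any two monomials occurring in the same generator. The \emph{lattice rank} $\lrk(J)$ is the least dimension of the span of these differences, over all choices of generators.

Every graded ideal has $\lrk(J)\le d-1$, and $\lrk(J)=0$ means that $J$ is a monomial ideal. An ideal generated by monomials and $k$ homogeneous binomials has $\lrk(J)\le k$. So does an ideal that is multigraded with respect to a partition of the variables into $d-k$ blocks.

\begin{thm}\label{main}
Let $k\ge1$, and let $K$ be any field.
\begin{itemize}
\item[(1)] There is a constant $C_k$, depending only on $k$, such that every graded ideal $J\subsetneq E$ with $\lrk(J)\le k$ satisfies
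$$\lpd(E/J)\le C_k\,d\,\binom{d}{\lfloor d/2\rfloor}^{2^{k-1}}.$$
\item[(2)] If $d\ge4k+7\log_2d+17$, there is an ideal $J\subset E$, generated by monomials and $k$ binomials of degree $2$, with
$$\lpd(E/J)\ge\left(\frac{2^{d-4k-17}}{d^5}\right)^{2^{k-1}}.$$
\end{itemize}
\end{thm}

\begin{cor}
Let $\lambda(d,k)$ be the maximum of $\lpd(E/J)$ over the graded ideals with $\lrk(J)\le k$. Then $\lambda(d,0)=d-2$ for $d\ge4$, while for every fixed $k\ge1$,
$$\log_2\lambda(d,k)=2^{k-1}d+O(\log d).$$
The same formula holds for the maximum over ideals generated by monomials and $k$ homogeneous binomials.
\end{cor}

Both proofs use the formula of \cite{Y1} that expresses $\lpd$ by Castelnuovo--Mumford regularity. It is recalled in \S2.

In \S3 we bound the initial module of a multigraded module. The exponent of the bound depends on the rank of the lattice and not on the number of variables. The idea of comparing the Hilbert functions of a submodule and of its quotient is due to Dub\'e \cite{Du}, who treated the standard grading. We combine it with standard pairs \cite{STV} and with an interpolation argument for vector partition functions. Part (1) is deduced in \S4.

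Part (2) is proved in \S5. It uses repeated squaring of counters, which goes back to Lipton \cite{Li} and Mayr and Meyer \cite{MM}; Yap \cite{Ya} achieved it with two variables per squaring. Here a squaring costs one binomial, and almost $2^d$ states are encoded by monomials alone.

\section{Preliminaries}

Let $S=K[x_1,\dots,x_d]$, where $x_i$ is dual to $y_i$. For a finitely generated graded $E$-module $N$, let $L(N)$ be the chain complex with
$$L(N)_j=S\otimes_KN_j^*,\qquad \partial(1\otimes\varphi)=\sum_ix_i\otimes(\varphi\circ y_i).$$
We place $N_j^*$ in degree $j$, so that $\partial$ preserves degrees. The same convention applies to finer gradings. Up to shifts, $L(N)$ is the Koszul dual complex of $\operatorname{Hom}_E(N,E)$.

\begin{thm}[{\cite[Theorem~4.7]{Y1}}]\label{formula}
If $N\ne0$, then $\lpd(N)=\max_j\{\reg H_j(L(N))-j\}$.
\end{thm}

We also need a standard fact on polyhedra. It follows from the decomposition of a polyhedron into a polytope and a cone, together with Cramer's rule and Carath\'eodory's theorem (see \cite{Sc}).

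\begin{lem}\label{polyhedra}
Let $A$ be an integer matrix. There are a constant $C$ and a finite set $V$ of nonzero integer vectors $u$ with $Au\ge0$ such that the following holds. If $Ax\ge\beta$ and the entries of $\beta$ have absolute value at most $b$, then
$$x=x_0+\sum_i\lambda_iu_i,\qquad Ax_0\ge\beta,\quad |x_0|\le Cb,\quad\lambda_i\ge0,$$
with linearly independent $u_i\in V$.
\end{lem}

\section{Initial modules of multigraded modules}

In this section we fix $n$ and a saturated lattice $\Lambda\subset\ZZ^n$ of rank $k\ge1$ with $\Lambda\cap\NN^n=0$. The ring $P=K[X_1,\dots,X_n]$ is graded by $G=\ZZ^n/\Lambda$. We write $\deg a$ for the class of $a\in\ZZ^n$, and fix a norm on $G\otimes\RR$. The constants implied by $\lesssim$ and $\gtrsim$ depend only on $n$ and $\Lambda$.

\begin{thm}\label{initial}
Let $F$ be a $G$-graded free $P$-module with at most $r$ basis elements, and $B\subset F$ a submodule generated by at most $r$ homogeneous elements. Assume that all these elements have degrees in $\deg(\{0,1\}^n)$. Then, for any monomial order, all exponents in the minimal generators of $\ini(B)$ are $\lesssim r^{2^{k-1}}$.
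\end{thm}

For $U\subset\{1,\dots,n\}$, let $G_U=\deg(\ZZ^U)$, let $L_U$ be its real span, and set
$$\kappa(U)=\operatorname{rank}(\Lambda\cap\ZZ^U)=|U|-\dim L_U,\qquad
p_U(g)=\#\{a\in\NN^U\mid\deg a=g\}.$$
Since $|a|\lesssim|\deg a|$ for $a\in\NN^n$, we have $p_U(g)\lesssim(1+|g|)^{\kappa(U)}$.

Vector partition functions are piecewise quasi-polynomial \cite{St}. Precisely, there are an integer $q\ge1$ and a finite set $\mathcal N$ of integral linear forms on $G$ with the following property: every $p_U$ agrees with a polynomial on each subset of $G$ obtained by prescribing a coset of $qG$ and the signs ($+$, $0$ or $-$) of all $\nu\in\mathcal N$.

For an integer $b\ge1$, a \emph{$b$-cell} is a subset of $G$ obtained by prescribing a coset of $qG$ and, for each $\nu\in\mathcal N$, one of the conditions
$$\nu>b,\qquad \nu<-b,\qquad \nu=j\quad(-b\le j\le b).$$
A function on $G$ is \emph{$b$-tame} if it agrees with a polynomial on every $b$-cell. For example, $g\mapsto p_U(g-g')$ is $b$-tame as soon as $|\nu(g')|\le b$ for all $\nu$.

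Apply Lemma~\ref{polyhedra} to the inequalities defining a $b$-cell $Q$, multiply the vectors $u_i$ by $q$, and absorb the fractional parts of their coefficients into $x_0$. This shows that every $g\in Q$ can be written as
\begin{equation}\label{cell}
g=g_0+\sum_{i=1}^lm_iu_i,\qquad g_0\in Q,\quad|g_0|\lesssim b,\quad m_i\in\NN,\quad m_i\lesssim b+|g|,
\end{equation}
where $l\le n$, $|u_i|\lesssim1$ and $Q+u_i\subset Q$.

\begin{lem}\label{interpolation}
There is a constant $C\lesssim1$ with the following property. Let $0\le\kappa\le k$, and let $f$ be a $b$-tame function such that $f(g)/(1+|g|)^\kappa$ is bounded. Then
$$|f(g)|\lesssim\Bigl(1+\frac{|g|}b\Bigr)^{\kappa}\max_{|g'|\le Cb}|f(g')|\qquad\text{for all } g\in G.$$
\end{lem}

\begin{proof}
Write $g$ as in \eqref{cell}. The function $\phi(t_1,\dots,t_l)=f(g_0+\sum t_iu_i)$ is a polynomial on $\NN^l$, and its growth forces $\deg\phi\le\kappa$. Hence the coefficients of $\phi(bt_1,\dots,bt_l)$ are $\lesssim$ its largest absolute value on $\{0,\dots,\kappa\}^l$. These are values of $f$ at points of norm $\lesssim b$. Now put $t_i=m_i/b$.
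\end{proof}

For each $U$, choose $\omega\in q\NN^U$ with $\omega_i>0$ for all $i\in U$, in such a way that $w_U=\deg\omega$ is general in the following sense:
\begin{equation}\label{general}
w_U\in L_{U'}\ \Longrightarrow\ L_U\subset L_{U'}.
\end{equation}
For every $g\in G_U$ we have
\begin{equation}\label{ray}
p_U(g+tw_U)\gtrsim t^{\kappa(U)}\qquad\text{for all sufficiently large } t\in\NN.
\end{equation}
Indeed, let $g=\deg a$ with $a\in\ZZ^U$. For large $t$, the vector $a+t\omega+v$ lies in $\NN^U$ for every $v\in\Lambda\cap\ZZ^U$ whose entries have absolute value at most $t/2$.

\begin{proof}[Proof of Theorem~\ref{initial}]
Adding the generators of $B$ one at a time filters $B$ by at most $r$ cyclic graded modules. Replace their annihilators by initial ideals, and replace $F/B$ by $F/\ini(B)$. We obtain at most $2r$ monomial ideals $I_j$, among them the components of $\ini(B)$, and degrees $\gamma_j\in\deg(\{0,1\}^n)$ such that
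\begin{equation}\label{hilbert}
\dim_KF_g=\sum_j\#\{a\in\Sigma_j\mid\gamma_j+\deg a=g\},\qquad\Sigma_j=\{a\mid X^a\notin I_j\}.
\end{equation}

A \emph{cone of type $U$} is a set $(\alpha,U)=\alpha+\NN^U$, where $\alpha\in\NN^n$ vanishes on $U$. Each $\Sigma_j$ is the union of its finitely many maximal cones, which are the standard pairs of $I_j$ \cite{STV}. If all of them have $\max_i\alpha_i\le b$, then membership of $a$ in $\Sigma_j$ depends only on the numbers $\min(a_i,b+1)$. The minimal generators of $I_j$ then have exponents at most $b+1$. So it suffices to bound $\alpha$.

We shall use two observations. First, a maximal cone $(\alpha,U)$ of $\Sigma_j$ contains a translate of $\NN^U$ that meets no other maximal cone $(\alpha',U')$ of $\Sigma_j$. For if $U\subset U'$, the two cones are disjoint by maximality, and otherwise some coordinate in $U$ is constant on $(\alpha',U')$. We call such a translate \emph{private}.

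Second, for a family $\mathcal U$ of types, let $R_{\mathcal U}(g)$ be the right side of \eqref{hilbert} after all maximal cones with type in $\mathcal U$ have been removed from each $\Sigma_j$. Suppose that these cones satisfy $|\alpha|\lesssim b$. Then, for each $j$, their union is a disjoint union of finitely many sets $\beta+\NN^{U'}$ with $|\beta|\lesssim b$. By \eqref{hilbert}, the function $R_{\mathcal U}$ is $b'$-tame for some $b'$ with $b\le b'\lesssim b$.

Write $R_\kappa$ for $R_{\mathcal U}$ when $\mathcal U=\{U\mid\kappa(U)>\kappa\}$. Set
$$c_k=r,\qquad b_k=b_{k+1}=1,\qquad c_\kappa=b_\kappa=r^{2^{k-\kappa-1}}\quad(0\le\kappa<k),$$
so that $c_\kappa=c_{\kappa+1}b_{\kappa+1}$ for $\kappa<k$. We prove the following by descending induction on $\kappa$.
\begin{itemize}
\item[(a)] $R_\kappa(g)\lesssim c_\kappa(b_{\kappa+1}+|g|)^\kappa$.
\item[(b)] Let $\kappa(U)=\kappa$. Over all $j$, there are $\lesssim c_\kappa$ maximal cones $(\alpha,U)$ of $\Sigma_j$ with $\gamma_j+\deg\alpha$ in a given coset of $G_U$.
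\item[(c)] Every maximal cone $(\alpha,U)$ with $\kappa(U)=\kappa$ has $|\alpha|\lesssim b_\kappa$.
\end{itemize}
The theorem follows from (c).

\smallskip
\emph{Proof of} (a). For $\kappa=k$ we have $R_k(g)=\dim_KF_g\lesssim r(1+|g|)^k$. Let $\kappa<k$. By induction, $R_\kappa$ is $b'$-tame with $b_{\kappa+1}\le b'\lesssim b_{\kappa+1}$. It counts points of finitely many cones with $\kappa(U)\le\kappa$, so $R_\kappa(g)/(1+|g|)^\kappa$ is bounded. For $|g'|\lesssim b_{\kappa+1}$ we have
$$0\le R_\kappa(g')\le R_{\kappa+1}(g')\lesssim c_{\kappa+1}b_{\kappa+1}^{\kappa+1}=c_\kappa b_{\kappa+1}^\kappa.$$
Now Lemma~\ref{interpolation} gives (a).

\smallskip
\emph{Proof of} (b). Suppose that there are $c$ such cones for the coset $g+G_U$. Applying \eqref{ray} to their private translates, we get $R_\kappa(g+tw_U)\gtrsim ct^\kappa$ for large $t$. Compare this with (a) as $t\to\infty$.

\smallskip
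\emph{Proof of} (c). We use a further descending induction on $|U|$. Let $\mathcal U$ consist of the types $U'$ with $\kappa(U')>\kappa$, or with $\kappa(U')=\kappa$ and $|U'|>|U|$. It contains every $U'\supsetneq U$. Maximal cones $(\alpha',U')$ of these types have $|\alpha'|\lesssim b_\kappa$. Hence $R=R_{\mathcal U}$ is $b'$-tame with $b'\lesssim b_\kappa$.

Let $(\alpha,U)$ be a maximal cone of $\Sigma_j$, and put $w=w_U$. We first show that
\begin{equation}\label{near}
\operatorname{dist}(\deg\alpha,L_U)\lesssim b_\kappa.
\end{equation}
Take $g=\gamma_j+\deg\alpha+t_0w$ with $t_0$ large. The $b'$-cell $Q$ of $g$ then satisfies $Q+w\subset Q$. By \eqref{cell}, it suffices to show that every $u$ with $Q+u\subset Q$ lies in $L_U$.

The function $R(g+su+tw)$ is a polynomial in $(s,t)\in\NN^2$. For $s=0$ its degree in $t$ is at least $\kappa$, by \eqref{ray} for a private translate in $(\alpha,U)$. So the same holds for all but finitely many $s$.

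Fix such an $s$. Cones with $\kappa(U')<\kappa$ cannot account for this growth. Hence $g+su+tw$ lies, for infinitely many $t$, in $\gamma_{j'}+\deg\alpha'+L_{U'}$, for some maximal cone $(\alpha',U')$ of some $\Sigma_{j'}$ with $\kappa(U')=\kappa$ and $|U'|\le|U|$. Then $w\in L_{U'}$ and $\dim L_{U'}\le\dim L_U$, so $L_{U'}=L_U$ by \eqref{general}. There are only finitely many maximal cones, so two values of $s$ give points $g+su$ in the same coset of $L_U$. Thus $u\in L_U$, and \eqref{near} is proved.

Let $\pi$ be the map that sets the coordinates in $U$ to zero. By \eqref{near}, the nonnegative vector $\alpha$ is at distance $\lesssim b_\kappa$ from $\pi(\Lambda)\otimes\RR$. If $\kappa=k$, then $\pi(\Lambda)=0$ and we are done. Otherwise Lemma~\ref{polyhedra}, applied in the lattice $\pi(\Lambda)$, gives
$$\alpha=\alpha_0+\sum_i\lambda_iv_i,\qquad|\alpha_0|\lesssim b_\kappa,\quad\lambda_i\ge0,$$
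with at most $n$ nonzero vectors $v_i\in\pi(\Lambda)\cap\NN^n$ of norm $\lesssim1$.

Fix $i$. There is $C'\lesssim1$ such that, for all integers $s$ with $0\le s\le\lambda_i-C'b_\kappa$, the coordinates of $\alpha-sv_i$ in $\supp v_i$ are positive and exceed all coordinates of the vectors $\alpha'$ of maximal cones with type in $\mathcal U$. For these $s$, the cone $(\alpha-sv_i,U)$ lies in $\Sigma_j$. It is also maximal. For if it lay in a maximal cone $(\alpha',U')$ with $U'\supsetneq U$, we would have $\supp v_i\subset U'$, and $(\alpha',U')$ would contain $(\alpha,U)$.

Since $\deg v_i\in G_U$, all these maximal cones belong to one coset of $G_U$. By (b), $\lambda_i\lesssim b_\kappa+c_\kappa=2b_\kappa$. This proves (c).
\end{proof}

\section{The upper bound}

The constant in Theorem~\ref{initial} depends on $n$. To apply the theorem, we merge the $d$ variables into at most $3^k$ new ones.

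\begin{proof}[Proof of Theorem~\ref{main} (1)]
Monomial ideals satisfy $\lpd(E/J)\le d$ by \cite{Ro}. So we may assume that $\lrk(J)=k\ge1$. Choose differences $v_1,\dots,v_k\in\{0,\pm1\}^d$ that form a basis of the span defining $\lrk(J)$. Let $\Lambda$ be the set of integer points of this span. Its elements have coordinate sum zero, and $J$ is graded by $\ZZ^d/\Lambda$.

Put $r=\binom d{\lfloor d/2\rfloor}$ and $L=L(E/J)$. Fix $j$, and let $F=L_j$ and $B=\partial(L_{j+1})$. Then $F$ has at most $r$ basis elements and $B$ has at most $r$ generators. Their degrees are classes of vectors $\varepsilon\in\{0,1\}^d$. Fix a monomial order. We claim that the minimal generators of $\ini(B)$ have exponents at most $e=C'_kr^{2^{k-1}}$, where $C_k'$ depends only on $k$.

Partition $\{1,\dots,d\}$ into classes $Z_1,\dots,Z_n$ according to the value of $(v_1(i),\dots,v_k(i))$. Then $n\le3^k$. Let $D\cong\ZZ^n$ be the lattice of vectors that are constant on each class. It contains $\Lambda$, and for a given $k$ only finitely many pairs $(\ZZ^n,\Lambda)$ arise. Put $X_c=\prod_{i\in Z_c}x_i$ and $P=K[X_1,\dots,X_n]$.

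A coset $\xi\in\ZZ^d/D$ has a unique representative $a^\xi$ whose minimum on every class is $0$. For $\varepsilon\in\{0,1\}^d$, the vectors $a\in\NN^d$ with $a+\varepsilon\in\xi$ are
\begin{equation}\label{merge}
a=a^\xi-\varepsilon+\delta+m\qquad(m\in D\cap\NN^d),
\end{equation}
where $\delta\in D$ takes the value $\max_{i\in Z_c}(\varepsilon_i-a_i^\xi)\in\{0,1\}$ on $Z_c$. Hence the components $B^\xi\subset F^\xi$ of degree $\xi$ are $P$-modules that, after a shift by $a^\xi$, satisfy the hypotheses of Theorem~\ref{initial}. Moreover, $\ini(B^\xi)=\ini(B)^\xi$.

A minimal generator of $\ini(B)$ in degree $\xi$ is also a minimal generator of $\ini(B^\xi)$ over $P$. So its vector $m$ in \eqref{merge} is bounded by Theorem~\ref{initial}. If $a_i^\xi\ge2$ for some $i$, then \eqref{merge} shows that $B^\xi\subset x_iB$, and $\ini(B)$ has no minimal generator in degree $\xi$. Thus $a^\xi\in\{0,1\}^d$, and the claim follows.

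Let $M_j=F/B$. Passing to the initial module and using the Taylor resolution, we get $\reg M_j\le j+de$. The exact sequence
$$0\to H_j(L)\to M_j\to L_{j-1}\to M_{j-1}\to0$$
gives $\reg H_j(L)\le j+de+1$. By Theorem~\ref{formula}, $\lpd(E/J)\le de+1$.
\end{proof}

\section{The lower bound}

We first construct a module with a syzygy of large degree. Then we find it in the homology of some $L(E/J)$.

A \emph{system} on pairs of variables $(x_1,\bar x_1),\dots,(x_l,\bar x_l)$ consists of finitely many \emph{states}, two of which are called $s$ and $f$, and finitely many \emph{rules}. A rule between states $p$ and $q$ is either \emph{plain}, written $\alpha p\to\beta q$ with $\{\alpha,\beta\}=\{x_i,\bar x_i\}$ for some $i$, or a \emph{tick}, written $p\Rightarrow q$. The \emph{state graph} has the states as vertices and the rules as edges.

A \emph{position} is a product $\mu q$ of a monomial and a state. For every monomial $\mu$, a plain rule gives an edge from $\mu\alpha p$ to $\mu\beta q$, and a tick gives an edge from $\mu p$ to $\mu q$. Connected components are taken without regard to direction.

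\begin{dfn}
A system is a \emph{$T$-clock} if, for some monomial $\rho$, the connected component $\Gamma$ of the position $\rho s$ has the following properties.
\begin{itemize}
\item[(1)] $\Gamma$ is a tree.
\item[(2)] The positions of $\Gamma$ with state $s$ or $f$ are exactly $\rho s$ and $\rho f$.
\item[(3)] The path from $\rho s$ to $\rho f$ follows every edge forwards and contains exactly $T$ ticks.
\end{itemize}
For $\mu q\in\Gamma$, let $\tau(\mu q)$ be the number of forward ticks minus the number of backward ticks on the path from $\rho s$ to $\mu q$.
\end{dfn}

\begin{lem}\label{clock}
For $k\ge1$ and $T_1\ge2$, there is a $T_1^{2^{k-1}}$-clock on $k-1$ pairs with at most $4^{k-1}(T_1+1)$ states. Its state graph is simple and has maximal degree at most $4$.
\end{lem}

\begin{proof}
For $k=1$, take a chain of $T_1$ ticks from $s$ to $f$. Suppose that we have a $T$-clock in which $s$ and $f$ each lie on exactly one rule. We construct a $T^2$-clock with the same property, using one new pair $(x,\bar x)$.

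A \emph{copy from $p$ to $q$} is a fresh copy of the old clock in which $s$ and $f$ are identified with $p$ and $q$. In an \emph{$(\alpha,\beta)$-copy}, every tick $p'\Rightarrow q'$ is moreover replaced by the plain rule $\alpha p'\to\beta q'$. Take five new states $s,o,o',f',f$, and join them by
\begin{itemize}
\item an $(x,\bar x)$-copy from $s$ to $o$;
\item the plain rule $\bar xo\to xo'$, and an unchanged copy from $o'$ to $o$;
\item an $(x,\bar x)$-copy from $o$ to $f'$, and an $(\bar x,x)$-copy from $f'$ to $f$.
\end{itemize}
The number of states grows by a factor of at most $4$, and the conditions on the state graph are preserved.

For each of the five new states $p$, put $p_j=\rho x^j\bar x^{T-j}p$, where $0\le j\le T$. Start at $p_j$ and use only the rules of one copy attached to $p$. The exponent of $x$ is then determined by $\tau$, so the positions reached form a tree isomorphic to a subtree of $\Gamma$. By (2), this tree contains at most one other position with a new state, and that position has the form $q_{j'}$. By (3), it does contain one if the copy is unchanged. For an $(\alpha,\beta)$-copy, it contains one exactly when $T$ factors are available for the required exchange of $\alpha$ and $\beta$.

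Therefore the component of $s_T$ arises from the path
$$s_T,\ o_0,\ o'_1,\ o_1,\ o'_2,\ \dots,\ o'_T,\ o_T,\ f'_0,\ f_T,$$
with an extra leaf $o'_0$ at $o_0$, by replacing some edges with trees and attaching further trees at single vertices. It is a tree, and $s_T$ and $f_T$ are its only positions with state $s$ or $f$. The path between them runs forwards and crosses the unchanged copy $T$ times. So we have a $T^2$-clock with monomial $\rho x^T$.
\end{proof}

Let $S'=K[x_1,\bar x_1,\dots,x_k,\bar x_k]$, and take a $T$-clock on the first $k-1$ pairs, with $T\ge2$. From now on we write a tick $p\Rightarrow q$ as $x_kp\to\bar x_kq$. Consider the free $S'$-module on the states, generated in degree $0$. Let $W$ be its quotient by $s$, $f$, and one element $\alpha p\pm\beta q$ for each rule $\alpha p\to\beta q$.

\begin{lem}\label{syzygy}
For any choice of the signs, $\Tor_2^{S'}(W,K)_t\ne0$ for some $t\ge T$.
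\end{lem}

\begin{proof}
Let $Z$ be the module of syzygies among the listed relations of $W$. For $z\in Z$, let $a(z),b(z)\in K[x_k,\bar x_k]$ be the coefficients of $\rho$ in the entries of $z$ at the relations $s$ and $f$. The path from $\rho s$ to $\rho f$ shows that $x_k^T\rho s\pm\bar x_k^T\rho f$ is a combination of the relations coming from rules. So $b(Z)\ne0$.

Define a $K$-linear map $\psi$ from the free module to $K[v,v^{-1}]$ by
$$\psi(x_k^i\bar x_k^j\mu q)=\begin{cases}\pm v^{\,j-\tau(\mu q)}&\text{if }\mu q\in\Gamma,\\0&\text{otherwise,}\end{cases}$$
where the sign depends only on the position $\mu q$. Since $\Gamma$ is a tree, the signs can be chosen so that $\psi$ kills all multiples of the relations coming from rules. By property (2), every $z\in Z$ then satisfies
$$a(z)(1,v)=\pm v^{-T}b(z)(1,v).$$
Hence $b(z)$ has degree at least $T$ whenever it is a nonzero form.

Choose minimal generators of $Z$ that are homogeneous in each pair of variables. As $b$ is $K[x_k,\bar x_k]$-linear, we have $b(\mu z)\ne0$ for one such generator $z$ and some monomial $\mu$ in the first $k-1$ pairs. Thus $\deg z\ge T\ge2$. Finally, $Z$ is the direct sum of the second syzygy of $W$ and a free module generated in degrees at most $1$.
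\end{proof}

The next lemma lets us represent the states by squarefree monomials. Two sets of the same size are \emph{adjacent} if they differ by the exchange of one element.

\begin{lem}\label{routing}
Let $m\ge2$ and $h=\lfloor m/2\rfloor+1$. Consider a simple graph of maximal degree at most $4$ with $n\le2^m/(200m^5)$ vertices. It has a subdivision whose vertices form a family $\mathcal S$ of distinct $h$-subsets of a set of size $m+8$, with the following properties.
\begin{itemize}
\item[(1)] The ends $\sigma,\sigma'$ of each edge are adjacent sets, and $\sigma\cup\sigma'$ contains no third member of $\mathcal S$.
\item[(2)] The path replacing an original edge has a distinguished edge $\sigma\sigma'$ with both ends interior to the path, and $\sigma\cap\sigma'$ lies in no third member of $\mathcal S$.
\end{itemize}
\end{lem}

\begin{proof}
Colour the edges properly with $7$ colours. Let $a=h-1$ and $M=\binom ma\ge2^m/(2m)$. Choose, independently and uniformly, an $a$-subset $A_v$ of $\{1,\dots,m\}$ for each vertex $v$, and an ordering of $\{1,\dots,m\}$ for each edge. For an edge $vv'$, exchange the elements of $A_v\setminus A_{v'}$ with those of $A_{v'}\setminus A_v$ one at a time, in the chosen order. This gives a shortest path from $A_v$ to $A_{v'}$. By symmetry, its $t^{\rm th}$ set is uniformly distributed for each $0\le t\le a$, if the last set is repeated when necessary.

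We want to avoid two kinds of events. The first is that $A_v=A_{v'}$ for two given vertices. The second is that the paths of two given edges of the same colour contain equal or adjacent sets. Such edges are disjoint, so their paths are independent. Each event therefore has probability at most
$$(a+1)^2\bigl(1+a(m-a)\bigr)/M\le m^4/M.$$
An event involves at most $4$ vertices, and a vertex is involved in at most $9n$ events. Each event is independent of the family of all events that share no vertex with it. Since $\mathrm e\cdot36n\cdot m^4/M\le1$, the Lov\'asz local lemma \cite[Chapter~5]{AS} gives a choice that avoids all of them.

Add $8$ points to the ground set: a point $*$ and the $7$ colours. Represent $v$ by $A_v\cup\{*\}$. If $vv'$ has colour $\gamma$ and path $A_v=B_0,\dots,B_l=A_{v'}$, subdivide it by the vertices $B_0\cup\{\gamma\},\dots,B_l\cup\{\gamma\}$. Here $l\ge1$, and we distinguish the edge between the first two.

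Every member of $\mathcal S$ contains exactly one of the added points. This proves (1) for the edges at the original vertices. For any other edge, a third set violating (1) or (2) would contain the same colour and be adjacent to both ends. This is impossible within a shortest path, and our choice excludes it for the other paths.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} (2)]
Put $\theta=2^{d-4k-17}/d^5$, so that $\theta\ge d^2$. Let
$$m=d-2k-10,\qquad T_1=\left\lfloor\frac{2^m}{200\cdot4^{k-1}m^5}\right\rfloor-1\ge2\theta,\qquad T=T_1^{2^{k-1}}.$$
Take the $T$-clock of Lemma~\ref{clock}, and apply Lemma~\ref{routing} to its state graph. Rename the $d$ variables of $E$ as
$$y_1,\bar y_1,\dots,y_k,\bar y_k,\qquad w,\ z_0,\ z_1,\dots,z_{m+8}.$$
We call the second group, and the dual variables of $S$, \emph{auxiliary}. For a variable $\alpha$ of $S'$, let $y_\alpha$ be the dual variable in the first group. For $\sigma\subset\{1,\dots,m+8\}$, put $z_\sigma=\prod_{i\in\sigma}z_i$. Let $E'$ be the subalgebra generated by all variables except $z_0$, and let
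$$\mathfrak b=\bigl(w(y_1+\bar y_1),\dots,w(y_k+\bar y_k)\bigr)\subset E'.$$

We define a set $\mathcal G$ of monomials of degree $h$ and a set $\mathcal R$ of monomials of degree $h+1$.
\begin{itemize}
\item For each $\sigma\in\mathcal S$, except the two sets representing $s$ and $f$, put $z_\sigma$ in $\mathcal G$.
\item For each edge $\sigma\sigma'$ that is not distinguished, put $z_{\sigma\cup\sigma'}$ in $\mathcal R$.
\item Let $\sigma\sigma'$ be the distinguished edge of a rule $\alpha p\to\beta q$, with $\sigma$ on the side of $p$, and let $\eta=\sigma\cap\sigma'$. Put $z_\eta y_\alpha$ and $z_\eta y_\beta$ in $\mathcal G$. Put $z_\sigma y_\alpha$, $z_{\sigma'}y_\beta$, $z_\eta wy_\alpha$ and $z_\eta wy_\beta$ in $\mathcal R$.
\end{itemize}
Define ideals $J_1\subset J_2$ of $E'$ and an ideal $J$ of $E=E'\oplus z_0E'$ by
\begin{align*}
J_1&=\mathfrak b+(\text{monomials of degree $h+1$ not in }\mathcal R)+E'_{\ge h+2},\\
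J_2&=\mathfrak b+(\mathcal G)+E'_{\ge h+1},\\
J&=J_1\oplus z_0J_2.
\end{align*}
Then $J$ is generated by monomials and the $k$ binomials $w(y_i+\bar y_i)$. It is homogeneous in each auxiliary variable.

Write $\bar L$ for the complex of $S'$-modules obtained from $L$ by setting the auxiliary variables equal to $1$. We have $E/J=E'/J_1\oplus z_0(E'/J_2)$, and $z_0$ acts by the natural surjection. So $\bar L(E/J)$ is, up to signs, the mapping cone of the inclusion $\bar L(E'/J_2)\to\bar L(E'/J_1)$. It is therefore quasi-isomorphic to $\bar L(Q)$, where $Q=J_2/J_1$.

The module $Q$ lives in degrees $h$ and $h+1$. The set $\mathcal G$ is a basis of $Q_h$. The space $Q_{h+1}$ is spanned by $\mathcal R$, subject only to the relations $z_\eta wy_\alpha=-z_\eta wy_\beta$. Denote the basis dual to $\mathcal G$ by $g_\sigma$, $g_{\eta,\alpha}$, $g_{\eta,\beta}$, and put $g_\sigma=0$ for the two omitted sets. By Lemma~\ref{routing}, the module
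$$H_h(\bar L(Q))=\coker(S'\otimes Q_{h+1}^*\to S'\otimes Q_h^*)$$
has exactly the following defining relations. An edge that is not distinguished gives $g_\sigma=\pm g_{\sigma'}$. A distinguished edge gives
$$\alpha g_\sigma=\pm g_{\eta,\alpha},\qquad\beta g_{\sigma'}=\pm g_{\eta,\beta},\qquad g_{\eta,\alpha}=\pm g_{\eta,\beta}.$$
Eliminating the generators that do not correspond to states leaves one relation $\alpha p\pm\beta q$ for each rule, with $s=f=0$. Hence $H_h(\bar L(E/J))$ is a module $W$ as in Lemma~\ref{syzygy}.

The complex $\bar L(E/J)$ is isomorphic to the part of $L(E/J)$ that has degree $1$ in every auxiliary variable. So the same part of the minimal multigraded resolution of $H=H_h(L(E/J))$ is a free resolution of $W$ over $S'$. All multidegrees in this resolution are nonnegative. By Lemma~\ref{syzygy}, $H$ has a minimal second syzygy of degree at least $T$. Theorem~\ref{formula} now gives
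$$\lpd(E/J)\ge T-2-h\ge(2\theta)^{2^{k-1}}-d-2\ge\theta^{2^{k-1}}.\qedhere$$
\end{proof}

\begin{rem}
Theorem~\ref{main} (2) allows $k$ to grow with $d$. Taking $k=d/4-O(\log d)$ gives binomial ideals with $\lpd(E/J)\ge2^{2^{d/4-O(\log d)}}$. On the other hand, we have not estimated $C_k$, and we do not claim that either bound is optimal when $k$ is comparable to $d$. For fixed $k$, the exact power of $d$ in $\lambda(d,k)$ is also left open.
\end{rem}

\end{document}
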